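\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Routing and Constant Slowdown Emulation in Faulty Butterflies,\\ Down to the Percolation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network whose links survive independently with probability $p$ falls apart when $p$ drops below the percolation threshold $p_c$. We show that until this happens the butterfly loses only a constant factor of its computing power. For every $p>p_c$, with high probability, the faulty $N$-node wrapped butterfly emulates a fault-free butterfly of the same size with constant slowdown. The same holds for the cube-connected cycles. The best previous bound, due to Leighton, Maggs and Sitaraman, was $2^{O(\log^* N)}$, and it required a small failure probability. We also show that for every $p>p_c$ a local algorithm finds paths with $O(\log N)$ probes in these two networks, and between almost all pairs of nodes in the de Bruijn and shuffle-exchange graphs. Thus there are networks of constant degree and logarithmic diameter in which the thresholds for routing and for percolation coincide. This answers a question of Angel, Benjamini, Ofek and Wieder.
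\end{abstract}

\section{Introduction}

This paper asks how many random faults a bounded degree network can absorb and remain useful. Let $G$ be a graph with $N$ nodes, and let $G_p$ be obtained by keeping each edge \emph{open} independently with probability $p$. Below the percolation threshold all components of $G_p$ are small, and no global task can be performed. Above it there is a giant component, but we would like much more. Paths should be easy to \emph{find}, and programs written for $G$ should \emph{run} on $G_p$ at essentially the same speed.

Angel, Benjamini, Ofek and Wieder \cite{abow} studied the first requirement. They showed that the mesh meets it whenever there is a giant component, and that the hypercube does not. They suggested that the difference is related to the growth rate, and asked whether the two thresholds can coincide, away from $1$, in a graph of constant degree and logarithmic diameter. They singled out the butterfly, the de Bruijn graph and the shuffle-exchange graph.

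The second requirement is a classical subject in parallel computing. The hypercube tolerates a constant failure probability with constant slowdown \cite{hln}, but its degree is unbounded. For the butterfly, Leighton, Maggs and Sitaraman \cite{lms} obtained slowdown $2^{O(\log^*N)}$ in 1992, for a small constant failure probability. To our knowledge it has been open since then whether the slowdown can be made constant, for any fixed positive failure probability.

We show that the butterfly meets both requirements, with bounds of optimal order, throughout the supercritical phase.

\subsection{The Model}

The wrapped \emph{butterfly} and the \emph{cube-connected cycles} (CCC) of dimension $d$ have vertices $(x,i)$, with \emph{address} $x\in\{0,1\}^{\mathbb Z_d}$ and \emph{level} $i\in\mathbb Z_d$. Their edges are divided into \emph{layers}. Layer $i$ consists of the straight edges $(x,i-1)(x,i)$ and of cross edges, which flip bit $i$. The cross edges are $(x,i-1)(x+e_i,i)$ in the butterfly and $(x,i)(x+e_i,i)$ in the CCC. The map $\pi(x,i)=x_{i+1}\cdots x_{i+d}$ sends the butterfly onto the \emph{de Bruijn} graph and the CCC onto the \emph{shuffle-exchange} graph.

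Replacing $\mathbb Z_d$ by $\mathbb Z$, with finitely supported addresses, gives an infinite graph $G_\infty$. In both cases it is a Cayley graph of the lamplighter group; see \cite{abr,gln} for these identifications. Let $\theta(p)$ be the probability that a vertex of $G_\infty$ lies in an infinite open cluster, and let $p_c=\inf\{p:\theta(p)>0\}$. The de Bruijn graph shares $\theta$ and $p_c$ with the butterfly, and the shuffle-exchange graph shares them with the CCC. Bounded degree and exponential growth give $0<p_c<1$ \cite{lp}. Throughout, $p<1$ is fixed, and `w.h.p.' means with probability tending to $1$ as $d\to\infty$.

\begin{definition}[\cite{abow}]
A \emph{local routing algorithm} from $u$ to $v$ learns whether edges are open by probing them. It may probe an edge only if it has \emph{reached} one of its endpoints, that is, found an open path to it from $u$. Its \emph{routing complexity} is the number of probes made until $v$ is reached, conditioned on the event $\{u\sim v\}$ that $u$ and $v$ are connected.
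\end{definition}

\begin{definition}[cf.\ \cite{koch,lms}]
In a step of a \emph{guest} network, each node computes a new state from its own state and those of its neighbors. Each node of a \emph{host} network starts with the initial states of $O(1)$ guest nodes. In a step it may compute one guest state whose inputs it holds, and send one state over each incident edge. The host \emph{emulates the guest with constant slowdown} if, for every $T$, it computes all guest states up to time $T$ within $O(T+\log N)$ steps.
\end{definition}

As in \cite{lms}, the emulation is designed with knowledge of the faults, and a guest state may be computed at several host nodes.

\subsection{Related Work}

Karlin, Nelson and Tamaki \cite{knt} proved that the butterfly has a critical probability for a giant component, lying between $0.337$ and $0.436$. The giant component of general finite transitive graphs, a class that includes the wrapped butterfly and the CCC, was studied by Easo and Hutchcroft \cite{easo,eh}. These works do not address routing or emulation.

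For small constant failure probabilities, Cole, Maggs and Sitaraman \cite{cms} routed permutations among $\Theta(N)$ nodes of a faulty butterfly in $O(\log N)$ steps. Tamaki \cite{tamaki} embedded the butterfly in its faulty version with dilation and congestion polynomial in $\log\log N$. Constant slowdown is proved in \cite{lms} for $N^{1-\varepsilon}$ worst case faults. A survey of such results appears in \cite{bagchi}.

We borrow several ideas. The use of redundant computation to hide the length of long wires is from Koch et al.\ \cite{koch}, and its use around faults on many scales is from \cite{lms}. Our router adapts the mesh algorithm of \cite{abow}, and our wires descend two trees in lockstep, like the oracle router of that paper. We use the sprinkling method of \cite{aks}. Finally, to reach $p_c$ we use the supercritical sharpness theorem of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{derst}.

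\subsection{Summary of Results}

\begin{theorem}\label{thm:emu}
Let $G$ be the wrapped butterfly or the CCC with $N$ nodes, and let $p>p_c$. With probability $1-O(1/N)$, the network $G_p$ emulates $G$ with constant slowdown. The constants depend only on $p$.
\end{theorem}

This is new even for $p$ close to $1$. In particular it removes the factor $2^{O(\log^*N)}$ in the setting of \cite{lms}.

\begin{corollary}\label{cor:node}
There is $\varepsilon>0$ such that a butterfly, with or without wraparound, whose nodes and edges fail independently with probability at most $\varepsilon$, w.h.p.\ emulates a fault-free butterfly of the same size with constant slowdown.
\end{corollary}

The second theorem answers the question of \cite{abow}.

\begin{theorem}\label{thm:route}
Let $G$ be the wrapped butterfly, the CCC, the de Bruijn graph or the shuffle-exchange graph with $N$ nodes.
\begin{description}
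\item $(i)$ For $p\ne p_c$, the largest component of $G_p$ has $(\theta(p)+o(1))N$ nodes w.h.p.
\item $(ii)$ For $p>p_c$ there is a local routing algorithm whose routing complexity is $O(\log N)$ w.h.p. In the butterfly and the CCC this holds for every pair $u,v$. In the other two graphs it holds for all but an $N^{-1+o(1)}$ fraction of the pairs.
\end{description}
\end{theorem}

The bound in $(ii)$ is optimal, since most pairs are at distance $\Omega(\log N)$. The threshold in Theorem~\ref{thm:emu} is optimal as well. For $p<p_c$ each component holds only $o(N)$ initial states, while after $O(\log N)$ steps a guest state may depend on all $N$ of them.

The main difficulty lies in Theorem~\ref{thm:emu}. Faults occur on unboundedly many scales, and a recursive construction tends to pay a constant on each scale in load, in congestion and in delay. We leave the guest in its natural position, and move only the parts that cover a damaged region. These parts are cut into thin sheets which are placed far apart, so that load does not accumulate. The wires that serve them record their identity in the addresses they visit, so that congestion does not accumulate. The sheets are sent to regions with little damage on \emph{all} smaller scales, so that delays of different scales can be charged to different steps of the guest.

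Section~\ref{sec:block} proves a lemma on percolation in sub-butterflies which underlies both theorems. Section~\ref{sec:route} treats routing, Section~\ref{sec:emu} treats emulation, and Section~\ref{sec:open} lists some open problems.

\section{The Block Lemma}\label{sec:block}

A \emph{block} with levels $[a,a+t]$, or of \emph{height} $t$, is a connected component of the graph formed by the layers $a+1,\dots,a+t$. It has $(t+1)2^t$ vertices, whose addresses agree outside the bits $a+1,\dots,a+t$. Blocks of height $t<d$ in the butterfly or CCC are isomorphic to those of $G_\infty$. Write $B(z,t)$ for the block of height $2t$ that has $z$ on its central level. A \emph{cluster} of a block is a component of its open subgraph.

Fix $p>p_c$ and write $\theta=\theta(p)$. A block $B$ is \emph{sound} if one of its clusters, its \emph{giant}, has at least $\theta|B|/2$ vertices, and all the others have fewer than $\theta|B|/6$.

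\begin{lemma}\label{lem:block}
For all large $t$, a block of height $t$ is sound with probability at least $1-e^{-t^2}$.
\end{lemma}

What matters is that $e^{-t^2}$ is smaller than any power of the volume. Note also that raising the height of a block by one multiplies its size by at most $3$. Hence giants are \emph{nested}: if $B\subset B'$, and these two blocks and all blocks between them are sound, then the giant of $B'$ contains the giant of $B$.

We use two known results. First, $G_\infty$ is an amenable Cayley graph, so it almost surely has at most one infinite cluster, and $\theta$ is continuous on $(p_c,1]$; see \cite{bk,vdbk} and \cite[Chapter 7]{lp}. The second is a special case of \cite[Theorem 2]{derst}.

\begin{theorem}[\cite{derst}]\label{thm:sharp}
For every infinite connected locally finite transitive graph and every $p>p_c$ there is $c>0$ such that each finite set of vertices $S$ meets no infinite cluster with probability at most $e^{-c\Phi(S)}$. Here $\Phi(S)$ is the least size of an edge cutset between $S$ and infinity.
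\end{theorem}

We first show that clusters grow exponentially in one direction. A vertex $z$ of $G_\infty$ on level $i$ is \emph{$\gamma$-fertile} if for every $s\ge0$ at least $\gamma e^{\gamma s}$ vertices are joined to $z$ by open paths in the layers $i+1,\dots,i+s$. Reversing the order of the levels and of the bits is an automorphism of $G_\infty$, so each statement below has a mirror image.

\begin{lemma}\label{lem:fertile}
For every $p>p_c$ there is $\gamma>0$ such that a vertex is $\gamma$-fertile with probability at least $\gamma$.
\end{lemma}

\begin{proof}
For $z$ on level $0$, let $Z_s$ count the vertices on level $s$ that are joined to $z$ in the layers $1,\dots,s$. Let $h_s=\Pr[Z_s>0]$, a non-increasing sequence. Let $S$ be the central level of $B(z,s)$. The straight edges give $|S|$ disjoint paths from $S$ to infinity, so $\Phi(S)\ge|S|$. Stop an infinite open path from $S$ when it first reaches level $\pm s$, and consider its part after the last visit to level $0$. This part shows that the event $\{Z_s>0\}$, or its mirror image, occurs at some vertex of $S$. By the Harris inequality and Theorem~\ref{thm:sharp},
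\[
(1-h_s)^{2|S|}\le e^{-c|S|},
\]
so $h_s$ is bounded away from $0$.

Closing the edges of layer $s+1$ at the vertices counted by $Z_s$ makes $Z_{s+1}=0$. So for fixed $M$ we have $\Pr[1\le Z_s\le M]\le(1-p)^{-2M}(h_s-h_{s+1})\to0$. Hence $\mu=\mathbb E Z_s>1$ for some $s$. The vertices counted by $Z_s$ lie in different components of the layers above $s$. Repeating the construction from each of them gives a Galton--Watson process with bounded offspring and mean $\mu$. With positive probability its generation sizes, divided by the powers of $\mu$, stay bounded away from $0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\delta=\theta/20$ and choose $p'\in(p_c,p)$ with $\theta(p')>\theta-\delta$. Generate the open edges as $\omega=\omega'\cup\xi$, where $\omega'$ has density $p'$ and $\xi$ is independent with a constant positive density. Take $\gamma$ from Lemma~\ref{lem:fertile} for $p'$. Let $B$ have levels $[0,t]$, and put
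\[
s=\lfloor\sqrt t\rfloor,\qquad \rho=\lceil3\log_2t\rceil,\qquad M=e^{\gamma s/2}.
\]
Call an $\omega'$-cluster of $B$ \emph{big} if it has at least $M$ vertices. We show that each of four statements fails with probability $o(e^{-t^2})$.

\emph{(1) Every vertex is within distance $2\rho$ of a big cluster.} A vertex on level $i\le t/2$ is within distance $2\rho$ of $2^\rho\ge t^3$ vertices on level $i+\rho$ that differ in the bits $i+1,\dots,i+\rho$. These are fertile independently, and a fertile one lies in a big cluster. For $i>t/2$ use the mirror image. The failure probability is at most $|B|(1-\gamma)^{t^3}$.

\emph{(2) All big clusters lie in one $\omega$-cluster of $B$.} Join each ordered pair of vertices by going straight to level $0$, then to level $t$ while correcting the bits, and then straight to the target. An edge is used at most $4(t+1)|B|$ times. So a set of $k\le|B|/2$ vertices has at least $k/(8(t+1))$ boundary edges.

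Fix $\omega'$ satisfying (1). Split the big clusters into two nonempty families, with unions $U$ and $V$, where $|U|\le|V|$ and $U$ consists of $j$ clusters. There are at most $|B|^j$ such splittings. Assign each vertex to the nearer of $U$ and $V$. The resulting cut has at least $jM/(8(t+1))$ edges, each on a walk of length at most $4\rho+1$ from $U$ to $V$. Each walk meets $t^{O(1)}$ others, and is open in $\xi$ with probability $t^{-O(1)}$. Thus the probability that some splitting is not bridged by $\xi$ is at most
\[
\sum_{j\ge1}|B|^j\exp\big(-jMt^{-O(1)}\big)=o(e^{-t^2}).
\]

\emph{(3) The big clusters cover at least $(\theta-2\delta)|B|$ vertices.} Call $z$ \emph{rich} if its $\omega'$-cluster in $B(z,s)$ has at least $M$ vertices. Almost surely $G_\infty$ has a fertile vertex, which belongs to the unique infinite cluster. Every vertex of that cluster is then rich for all large $s$. So $z$ is rich with probability at least $\theta(p')-o(1)$. All but $o(|B|)$ vertices of $B$ satisfy $B(z,s)\subset B$, and one edge affects the richness of $2^{O(s)}$ vertices. By the bounded differences inequality, (3) fails with probability at most $\exp(-|B|2^{-O(s)})$.

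\emph{(4) For a large constant $M_0$, at most $(\theta+\delta)|B|$ vertices lie in $\omega$-clusters of $B$ of size at least $M_0$.} Choose $M_0$ so that a vertex of $G_\infty$ lies in a cluster of that size with probability at most $\theta+\delta/2$. One edge changes the count by at most $2M_0$, so bounded differences apply again.

By (2) and (3) some cluster has at least $(\theta-2\delta)|B|$ vertices. By (4) every other cluster has at most $\max(M_0,3\delta|B|)<\theta|B|/6$.
\end{proof}

\section{Local Routing --- A Tight Upper Bound}\label{sec:route}

The algorithm follows the usual bit-fixing route. It does not try to visit the vertices of this route, since getting to a given vertex may require a search that is exponential in the length of the detour. Instead it keeps hold of the giants of small blocks around the route.

\subsection{The Routing Algorithm}

Let $G$ be the butterfly or the CCC, and number the levels so that $u$ is on level $0$. Put $z_0=u$, and obtain $z_j$ from $z_{j-1}$ by advancing one level and setting bit $j$ to its value in $v$. Then $z_J=v$ for some $d\le J<2d$. Write $B_j(t)=B(z_j,t)$, and note that $B_j(t)\subset B_{j\pm1}(t+1)$.

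To \emph{flood} a block is to probe its edges at reached vertices until no such unprobed edge remains. Let $t_0$ be a large constant and $\ell=\lceil\ln d\rceil$.
\begin{enumerate}
\item For $j=0,\dots,J$ perform \emph{stage} $j$: flood $B_j(t)$ for $t=t_0,t_0+1,\dots$ until this block has a reached cluster with at least $\theta|B_j(t)|/2$ vertices.
\item Flood $B_J(t)$ for $t=1,2,\dots$ until $v$ is reached.
\item If $t$ ever exceeds $\ell$, abandon these steps and flood the whole graph.
\end{enumerate}

Call $j$ \emph{regular} if every block of height at most $2\ell$ containing $B_j(t_0)$ is sound. The giants of all these blocks then contain the giant $C_j$ of $B_j(t_0)$. In particular, if stage $j$ is completed then $C_j$ has been reached.

\begin{lemma}\label{lem:gap}
If $t_0$ is large and $g\le\ell$, then $g$ given consecutive indices are all irregular with probability at most $e^{-10g}$.
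\end{lemma}

\begin{proof}
Each interval of levels of height at most $2\ell$ that meets the given indices determines one block along the route. The indices are covered by intervals of height at least $2t_0$ whose blocks are unsound. Alternate members of a minimal cover are disjoint, so some disjoint family of these intervals contains at least $g/2$ levels. Disjoint intervals give independent events, and $g+t$ intervals of height $t$ meet the indices. By Lemma~\ref{lem:block}, the sum over all such families is at most
\[
e^{-11g}\prod_{t\ge2t_0}\big(1+e^{22(t+1)-t^2}\big)^{g+t}\le e^{-10g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
We start with $(ii)$. Let $\tau=\lceil\ln\ln d\rceil$. Say that $z$ \emph{escapes} if it is joined inside $B(z,\tau)$ to an end level of that block. This has probability at least $\theta$, and the probability tends to $\theta$. A vertex that does not escape has a component of size $o(d)$. So if $u\sim v$ and one of them does not escape, the algorithm makes $o(d)$ probes.

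Let $j_0$ be the first regular index. We claim that w.h.p.\ $j_0+t_0\le\tau$, and $u$ either fails to escape or is joined to $C_{j_0}$ inside $B_0(\tau)$. Fix a large $\rho$. By Lemma~\ref{lem:gap}, $j_0+t_0\le\rho$ except with a probability that tends to $0$ with $1/\rho$. In that case $C_{j_0}\subset B_0(\rho)$. Moreover $C_{j_0}$ lies in the giant of $B_0(\ell)$, which is larger than $B_0(\tau)$, so $C_{j_0}$ is joined to an end level of $B_0(\tau)$. By uniqueness of the infinite cluster, the probability that two different clusters of $B_0(\tau)$ join $B_0(\rho)$ to the end levels tends to $0$ as $\tau\to\infty$. This proves the claim. The same claim holds for $v$ and the last regular index.

Let $g_j$ be the number of consecutive irregular indices just before $j$, truncated at $\ell$. By Lemma~\ref{lem:gap}, w.h.p.\ all $g_j$ are at most $\ell/2$. Assume this and the two claims, and suppose that $u$ and $v$ escape.

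For $j\le j_0$ the giant of $B_j(2\tau)$ contains $C_{j_0}$ and hence $u$, so stage $j$ ends by $t=2\tau$. These stages cost $o(d)$ probes in total. For $j>j_0$ the index $j'=j-g_j-1$ is regular, and by induction $C_{j'}$ has been reached. It lies in the giant of $B_j(t_0+g_j+1)$. So stage $j$ probes only edges of that block, of which there are $O(5^{g_j})$. Finally, step 2 ends by $t=\tau$.

By Lemma~\ref{lem:gap} the variables $5^{g_j}$ have bounded second moments. Each depends on $O(\ell)$ consecutive layers, so it is correlated with only $O(\ell)$ others. By Chebyshev's inequality their sum is $O(d)$ w.h.p. We have also shown that
\begin{equation}\label{eq:conn}
\Pr[u\text{ and }v\text{ escape, and }u\not\sim v]=o(1).
\end{equation}
With the Harris inequality this gives $\Pr[u\sim v]\ge\theta^2-o(1)$, so the conditioning is harmless. This proves $(ii)$ for the butterfly and the CCC.

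For the de Bruijn and shuffle-exchange graphs, lift $u$ and $v$ to level $0$, so that $J=d$. The argument above involves only the set $Y=\bigcup_jB_j(2\ell)$, and $\pi$ maps the edges at a vertex onto the edges at its image. So the argument applies whenever $\pi$ is injective on $Y$. Let $w\in B_j(2\ell)$ lie on level $i\in[j-2\ell,j+2\ell]$. Deleting the first and last $4\ell$ symbols of $\pi(w)$ leaves the substring of the concatenation $uv$ that has length $d-8\ell$ and starts at place $i+4\ell+1$. Since $\pi$ is injective on each level, it suffices that all substrings of $uv$ of this length be distinct. This fails for at most a fraction $4d^22^{8\ell-d}=N^{-1+o(1)}$ of the pairs.

For $(i)$, apart from $o(N)$ vertices, each vertex escapes with probability $\theta(p)+o(1)$, independently of all but $o(N)$ others. So w.h.p.\ $(\theta(p)+o(1))N$ vertices escape, and those that do not lie in small components. This settles $p<p_c$. For $p>p_c$, \eqref{eq:conn} shows that w.h.p.\ all but $o(N)$ of the escaping vertices lie in one component.
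\end{proof}

\section{Emulation --- Constant Slowdown}\label{sec:emu}

We first pass to a butterfly of large degree in which faults are very rare, and classify its damaged regions by scale. We then move the guest off these regions, from the largest scale to the smallest. Finally we bound the delay and lay the wires. We use the constants
\[
D=1000,\qquad L=3D,\qquad A=10^4L,\qquad m=200A^2,\qquad r_k=A^k.
\]
Let $b$ be a multiple of $4$, sufficiently large in terms of $A$ and $p$, and put $q=2^b$ and $\eta=q^{-600A}$. Constants in $O(\cdot)$ may depend on $b$.

\subsection{The Coarse Network}

Let $n=\lfloor d/b\rfloor$. Split the layers of $G$ into $n$ consecutive groups, all of size $b$ except for one whose size is in $[b,2b)$. The first $b$ bits of group $i$ form \emph{digit} $i$. Let $H$ be the graph whose vertices are the pairs $(x,i)$, where $x$ is a string of digits indexed by $\mathbb Z_n$ and $i\in\mathbb Z$. Layer $i$ of $H$ joins $(x,i-1)$ to $(y,i)$ whenever $x$ and $y$ agree outside digit $i\bmod n$. The vertex $(x,i)$ corresponds to the vertex of $G$ between groups $i$ and $i+1$ with address $x$, the leftover bits being $0$. The emulation will use only the levels $[-n,(b+1)n]$, on which this correspondence is $O(1)$-to-one.

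For $1\le i\le bn$ let $f_i$ be the unit vector of bit number $\lceil i/n\rceil$ in digit $i\bmod n$. Let $\Gamma$ be the subgraph of $H$ on the levels $[0,bn]$ that joins $(x,i-1)$ to $(x,i)$ and to $(x+f_i,i)$. Each bit is flipped in exactly one layer, so $\Gamma$ is a binary butterfly of dimension $bn$ without wraparound. It is \emph{thin} in $H$: over any range of fewer than $n$ levels it uses one bit of each digit.

It suffices to emulate $\Gamma$, by the following folding. Let $\lambda(i)$ be the place of $i$ in the list $1,d,2,d-1,\dots$. Send the vertex $(x,i)$ of $G$ to the vertex of $\Gamma$ with address $\sum_{j:\lambda(j)\le bn}x_jf_{\lambda(j)}$ and level $\min(\lambda(i),bn)$. This map is $O(1)$-to-one, and since $|\lambda(i)-\lambda(i-1)|\le2$ it sends neighbors to vertices at bounded distance.

A \emph{box} is a connected component of the subgraph of $H$ on an interval of levels $[a,a+t]$ with $t<n$. Its \emph{free digits} are $a+1,\dots,a+t$, its diameter is at most $2t$, and the edges leaving it lie in its \emph{end layers} $a$ and $a+t+1$. Each box corresponds to a block of $G$. Disjoint boxes inside a common box correspond to edge-disjoint blocks. From now on distances are measured in $H$. A vertex on the level $i$ of $z$ and within distance $\rho<n$ of $z$ differs from $z$ only in the digits $(i-\lfloor\rho/2\rfloor,i+\lfloor\rho/2\rfloor]$, so there are at most $q^\rho$ such vertices.

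Let $K$ be the largest integer with $r_K\le n/100$. For $0\le k\le K$, a \emph{$k$-box}, or box of \emph{rank} $k$, is a box with levels $[a,a+4r_k-1]$, where $a$ is an odd multiple of $r_k$. Every ball of radius $r_k$ lies in a $k$-box. The end layers of a $k$-box are odd multiples of $r_k$, and $A$ is even, so an end layer determines the rank. The \emph{hull} $X^+$ of a $k$-box $X$ is the box obtained by adding $4r_k$ levels on each side. It has at most $q^{12r_k}$ vertices on each level, and at most $q^{13r_k}$ in all.

\begin{definition}
A $0$-box is \emph{bad} if its block contains an unsound block of height at least $b$. A $k$-box is \emph{slow} if some walk within its $2r_k$ central levels visits all these levels, and has fewer than $r_k$ vertices outside the hulls of the bad boxes of smaller rank. A box is \emph{flawed} if it is bad or slow. A $(k+1)$-box is \emph{bad} if it contains more than $m$ flawed $k$-boxes.
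\end{definition}

A hull of smaller rank that meets the central levels of a box lies inside that box. So each of these properties depends only on the block of the box. Bad boxes will be evacuated, while slow boxes will only be avoided as destinations.

\begin{lemma}\label{lem:prob}
A $k$-box is bad with probability at most $\eta^{r_k}$, and slow with probability at most $\eta^{r_k/48}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block} a $0$-box is bad with probability at most $(4b)^22^{4b}e^{-b^2}\le\eta$. No $0$-box is slow. Let $Y$ be a $k$-box with $k\ge1$, and assume the lemma for smaller ranks.

The $(k-1)$-boxes in $Y$ use at most $2A$ intervals of levels. If $Y$ is bad then $100A$ flawed ones share an interval. They are disjoint and hence independent, so
\[
\Pr[Y\text{ is bad}]\le2A\big(q^{4r_k}\cdot2\eta^{r_{k-1}/48}\big)^{100A}\le q^{600Ar_k}\eta^{2r_k}=\eta^{r_k}.
\]

Suppose that a walk shows $Y$ to be slow. Cover it by hulls of bad boxes of smaller rank and by fewer than $r_k$ single vertices. From this cover take a shortest chain leading from the first central level to the last, in which consecutive members intersect or are adjacent. Its non-consecutive members are disjoint. Give weight $r_j$ to a hull of rank $j$ and weight $1$ to a single vertex, and let $S$ be the total weight of the hulls. The chain meets $2r_k$ levels, so $12S>r_k$, and its total weight is at most $13S$.

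We count the chains with a given $S$, together with the boxes of their hulls. There are at most $4^{13S}$ sequences of types and ranks. A vertex of the first member can be chosen in $|Y|\le q^{60S}$ ways. Given a member of weight $w$, a vertex of the next member can be chosen in at most $q^{15w}$ ways. Given a vertex in a hull of weight $w$, its box can be chosen in at most $6q^{8w}$ ways. The total is at most $q^{300S}$.

The hulls in the odd places, or those in the even places, have total weight at least $S/2$, and their boxes are disjoint. Therefore
\[
\Pr[Y\text{ is slow}]\le\sum_{S>r_k/12}q^{300S}\eta^{S/2}\le\eta^{r_k/48}.\qedhere
\]
\end{proof}

The $K$-boxes correspond to at most $nq^n$ different blocks, and $\eta^{r_K}\le q^{-6n}$. So with probability $1-O(1/N)$ \emph{no $K$-box is bad}. We assume this from now on, and the rest of the proof is deterministic. Call a vertex \emph{clear} if it lies in no bad box.

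\begin{lemma}\label{lem:sparse}
\begin{description}
\item $(i)$ Let $k<K$, and let $z$ lie in no bad box of rank greater than $k$. The ball of radius $r_{k+1}/3$ around $z$ meets at most $m$ flawed $k$-boxes, and at most $m$ bad boxes of rank greater than $k$.
\item $(ii)$ A clear vertex has at most $m$ non-clear neighbors on each of the two adjacent levels.
\item $(iii)$ The subgraph of $H$ induced by the clear vertices on the levels $[-n,(b+1)n]$ embeds in $G_p$ with bounded load, dilation and congestion.
\end{description}
\end{lemma}

\begin{proof}
$(i)$ The $k$-boxes that meet the ball lie within distance $r_{k+1}$ of $z$. So they lie in one $(k+1)$-box containing $z$, which is not bad. This gives the first assertion. A bad box of higher rank does not contain $z$, so if it meets the ball then the ball has an edge in one of its end layers. That layer is a multiple of $r_{k+1}$, and the ball has edges in at most one such layer. Hence all these boxes have the same rank $k'<K$, and the first assertion applies with $k'$.

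$(ii)$ A bad box containing such a neighbor has the connecting layer as an end layer. This determines its rank, so by $(i)$ there are at most $m$ such boxes. The digit of that layer is not free in them, so each contains only one of the neighbors.

$(iii)$ Let $z$ be clear and on level $i$. Consider the block of groups $i$ and $i+1$ around $z$. It lies in the block of a $0$-box containing $z$, so all its sub-blocks of height at least $b$ are sound. Map $z$ to a vertex of its giant. For adjacent clear vertices, both giants contain the giant of the block of their common group. So the two images are joined by an open path of bounded length.
\end{proof}

\subsection{Moving the Guest}

A \emph{replica network} is a finite set of \emph{replicas}. Each replica $a$ has a \emph{role}, which is a vertex of $\Gamma$, and a \emph{position} $z(a)$ in $H$ on the same level. For each neighbor $w$ of its role it has one \emph{supplier} with role $w$, from which an \emph{arc} leads to it. Replicas are either \emph{resident} or \emph{displaced}. Arcs are either \emph{short} or have a \emph{rank}.

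We construct networks $R_K,\dots,R_0$. The network $R_K$ is $\Gamma$ itself, with all replicas resident and all arcs short. The replicas of $R_k$ are the \emph{children} of those of $R_{k+1}$. The children of $a$ are:
\begin{itemize}
\item $(a,\emptyset)$, provided that $z(a)$ lies in no bad $k$-box. It keeps the position and status of $a$.
\item $(a,X)$, for each bad $k$-box $X$ with $z(a)\in X^+$. It is displaced, and its position is chosen below.
\end{itemize}
The \emph{principal} child of $a$ is $(a,\emptyset)$ if this exists. Otherwise it is $(a,X)$ for one bad $k$-box $X$ that \emph{contains} $z(a)$. Children keep the role of their parent, so every role remains represented.

Let $a'$ supply $a$, and let $(a,X)$ be a child, where possibly $X=\emptyset$. If the arc from $a'$ to $a$ is short and $(a',X)$ exists, then $(a',X)$ supplies $(a,X)$ by a short arc. Otherwise the principal child of $a'$ supplies $(a,X)$. The new arc then inherits the rank of the old one, or gets rank $k$ if the old one was short.

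\begin{lemma}\label{lem:place}
The positions can be chosen so that every $R_k$ has the following properties.
\begin{description}
\item (P1) No replica lies in a bad box of rank $k$ or more, and no replica $(a,X)$ with $X\neq\emptyset$ lies in a flawed $k$-box.
\item (P2) Each child is within distance $3Lr_k$ of its parent.
\item (P3) A short arc joins replicas of the same status whose positions are adjacent in $\Gamma$.
\item (P4) For every vertex $z$ and $0\le\rho\le Dr_k$, at most $2^\rho$ displaced replicas lie on the level of $z$ within distance $\rho$ of $z$.
\end{description}
\end{lemma}

Residents sit at their roles, at most one for each role. So (P4) with $\rho=0$ shows that a vertex holds at most two replicas. By (P1) and Lemma~\ref{lem:sparse}, a replica has at most $m+1$ children.

\begin{proof}
The properties hold for $R_K$. Assume them for $R_{k+1}$ and write $r=r_k$. For each bad $k$-box $X$, divide the children $(a,X)$ into \emph{sheets}, according to the status of $a$ and to the component of $\Gamma\cap X^+$ containing $z(a)$. Each sheet will be translated rigidly: we add the same vector $s$ to the addresses of all its parents. Translations are automorphisms of $\Gamma$, so (P3) is preserved.

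Consider the $Lr$ digits just before the free digits of $X^+$, and the $Lr$ digits just after them. One of these two intervals, say $W$, contains no multiple of $r_{k+1}$. We choose $s$ among the $q^{Lr}$ vectors supported on $W$. A replica then moves by at most $2(L+12)r\le3Lr$, which is (P2).

We place the sheets one at a time. We require that each replica of the new sheet
\begin{enumerate}
\item lie in no flawed $k$-box and in no bad box of higher rank, and
\item be at distance more than $2Dr$ from the displaced replicas of $R_{k+1}$ on its level, and from the replicas of earlier sheets on its level.
\end{enumerate}
Fix a replica of the sheet, with parent at $z$. We count the vectors $s$ that it rules out. Lemma~\ref{lem:sparse} applies at $z$, by (P1) for $R_{k+1}$.

The flawed $k$-boxes rule out at most $mq^{4r}$ vectors. At most $m$ bad boxes of higher rank are within reach. By the choice of $W$, the free digits of such a box either contain $W$ or miss it. In the first case no translate of $z$ is in the box, since $z$ is not. In the second case at most one translate is.

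The second requirement concerns only replicas on the level of $z$ within distance $4Lr$. At most $2^{4Lr}\le q^r$ of them belong to $R_{k+1}$, by (P4). Those in earlier sheets come from at most $m$ bad boxes, so there are at most $2mq^{12r}$ of them. Each rules out at most $q^{2Dr}$ vectors.

Thus one replica rules out at most $q^{(2D+13)r}$ vectors, and the whole sheet at most $q^{(2D+26)r}<q^{Lr}$. So the sheet can be placed, and (P1) follows.

For (P4), note that the replicas counted are within distance $2Dr$ of each other. If none belongs to a new sheet, use (P4) for $R_{k+1}$. Otherwise they all belong to the same sheet. They then have distinct positions, which differ in at most $\rho$ given digits and in one given bit of each.
\end{proof}

\subsection{Bounding the Delay}

An arc of rank $k$ will become a wire of length $O(r_k)$. We must show that a chain of dependencies cannot use long arcs too often. A chain that enters a sheet of rank $k$ has to take about $r_k$ steps to reach its edge. On its own this gives a constant delay per step \emph{for each rank}. Because sheets avoid slow boxes, many of these steps involve no smaller sheet, and so they can be charged to rank $k$ alone.

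\begin{lemma}\label{lem:delay}
Let $a_0,\dots,a_T$ be replicas of $R_0$ such that $a_t$ supplies $a_{t-1}$ for each $t$. If $N_k$ of these $T$ arcs have rank $k$, then $\sum_kN_kr_k\le3T+r_K$.
\end{lemma}

\begin{proof}
Let $a_t^k=(a_t^{k+1},X_t^k)$ be the ancestor of $a_t$ in $R_k$. If step $t$ is short or has rank less than $k$, then $X_t^k=X_{t-1}^k$. If it has rank at least $k$, then $a_t^k$ is a principal child.

Call a step $t$ of rank $k$ an \emph{exit} if $X_{t-1}^k\ne\emptyset$, and an \emph{entry} otherwise. After an entry $X_t^k\neq\emptyset$. So any two entries of rank $k$ are separated by an exit of rank $k$ or by a step of higher rank. If $F_k$ counts the exits of rank $k$, this gives
\begin{equation}\label{eq:entries}
N_k\le1+2F_k+\sum_{j>k}N_j.
\end{equation}

Let step $t$ be an exit of rank $k$ which is not the first step of rank at least $k$. Let $s<t$ be the previous such step. During the times $s\le i<t$ the box $X_i^k=X$ does not change, and by (P3) the positions $z(a_i^k)$ form a walk. The walk starts on a level of $X$, because $a_s^k$ is principal. It ends on an end level of $X^+$, because $(a_t^{k+1},X)$ does not exist. Hence it crosses the central levels of a $k$-box, and by (P1) this box is not slow.

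So for at least $r_k$ times $i\in[s,t)$ the position $z(a_i^k)$ lies in no hull of a bad box of smaller rank. At such a time $X_i^j=\emptyset$ for all $j<k$. We charge the exit to these times. A charged time $i$ determines $k$, as the least index with $X_i^k\ne\emptyset$, and then it determines $t$. So no time is charged twice, and
\[
\sum_kF_kr_k\le T+\sum_{k<K}r_k\le T+\frac{r_K}{A-1}.
\]
Multiply \eqref{eq:entries} by $r_k$ and sum over $k<K$. For $\Sigma=\sum_kN_kr_k$ we get $\Sigma\le2T+(3r_K+\Sigma)/(A-1)$, which implies the lemma.
\end{proof}

\subsection{Laying the Wires}

By (P1) all replicas of $R_0$ sit at clear vertices. A short arc is an edge of $H$, which serves as its wire. We now find wires for the other arcs. Wires from the same supplier carry the same data, so it is the number of suppliers at a vertex that has to be bounded.

\begin{lemma}\label{lem:wires}
Each arc of rank $k$ can be given a \emph{wire}, a walk through clear vertices of length at most $25Lr_k$ between the positions of its ends, so that every vertex of $H$ is visited by the wires of $O(1)$ suppliers.
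\end{lemma}

An arc of rank $k$ descends from a short arc of $R_{k+1}$ that leaves a set $Z$, which is a bad $k$-box or the hull of one. Call the arc \emph{rightward} if it lies in the upper end layer of such a set $Z$, and \emph{leftward} otherwise. We treat the rightward arcs. The leftward ones are handled by the mirror image of the argument.

Fix a layer $c$ containing rightward arcs. It is an odd multiple of $r_k$, so they all have the same rank $k$. Put $h=4Lr_k$ and $\sigma=q^{1/4}$, and let $\mathcal E$ be the set of replicas of $R_0$ that are ends of these arcs. The \emph{port} of $a\in\mathcal E$ is $z(a)$ if $a$ is on level $c$, and a fixed clear neighbor of $z(a)$ on level $c$ otherwise. By (P2) and (P3) the two ports of an arc are within distance $8Lr_k$, so they agree outside the digits $(c-h,c+h]$.

For $0\le j<h$, a \emph{$j$-class} is a maximal subset of $\mathcal E$ whose ports agree outside the digits $(c,c+j]$. An \emph{$h$-class} is a maximal subset whose ports agree outside $(c-h,c+h]$. Walks that move up from different ports can meet after $j$ steps only if they start in the same $j$-class. We show that classes are small.

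\begin{lemma}\label{lem:class}
There is a constant $C_1$ such that every $j$-class, $0\le j\le h$, has at most $C_1\sigma^j$ members.
\end{lemma}

\begin{proof}
A $0$-class lies in a $1$-class, so assume $j\ge1$. Let $y$ be one port of the class. All its ports are within distance $4j$ of $y$. Let $i\ge0$ be least with $j\le r_{i+1}/30$. Then $i\le k$ and $r_i\le30j$. By (P2), a replica of $R_0$ is within distance $4Lr_i/A\le j/50$ of its ancestor in $R_i$. Each ancestor has at most $(m+1)^i\le r_i^3\le(30j)^3$ descendants. It remains to count the ancestors of the class in $R_i$. Those on level $c$ are within distance $7j$ of $y$, and those on level $c-1$ are within distance $7j$ of a clear neighbor of $y$ on that level.

Consider the displaced ancestors on one of the two levels. If $7j\le Dr_i$ there are at most $2^{7j}$, by (P4). Suppose $7j>Dr_i$. At most $2^{7j}$ of them kept their position from $R_{i+1}$, by (P4) for $R_{i+1}$. Since $7j\le r_{i+1}/4$, Lemma~\ref{lem:sparse} shows that the others come from at most $m$ bad $i$-boxes, so they number at most $2mq^{12r_i}\le2mq^{j/10}$. In all cases the two levels hold at most $6mq^{j/10}$ displaced ancestors.

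A resident ancestor has never moved. So it is an endpoint of an edge in layer $c$ that leaves a set $Z$ as above, where $c$ is the upper end layer of $Z$. By Lemma~\ref{lem:sparse} at $y$ there are at most $2m$ choices of $Z$. Each choice determines all digits outside $(c-12r_k,c]$. If $j=h$, this leaves $12r_k\le j/50$ digits undetermined. If $j<h$, all ports of the class agree with $y$ in the digits $(c-12r_k,c]$. An ancestor is within distance $j/50+1$ of such a port, so only the last $j/50+2$ of these digits can differ from those of $y$. Hence there are at most $4mq^{j/50+2}$ resident ancestors.

The class therefore has at most $(30j)^3(6mq^{j/10}+4mq^{j/50+2})=O(q^{j/4})$ members.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wires}]
The partitions into $j$-classes become coarser as $j$ grows. Number $\mathcal E$ so that every class consists of consecutive integers. The \emph{tag} of a replica is the sequence of the $h$ least significant symbols of its number in base $\sigma$, starting from the least significant. By Lemma~\ref{lem:class},
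\begin{equation}\label{eq:tag}
\text{at most $C_1+1$ members of a $j$-class have the same first $j$ tag symbols.}
\end{equation}

View a digit as four \emph{tracks}, each with $\sigma$ values. For a given arc, start a walk at each of its two ports. The walks move up $h$ levels, writing the digits $c+1,\dots,c+h$. They then move down $2h$ levels, writing the digits $c+h,\dots,c-h+1$. At each step both write the same value, chosen as follows.
\begin{itemize}
\item In digit $c+j$ with $j\ge1$, the first two tracks hold the $j$th tag symbols of the two ends of the arc. In the other digits they hold $0$.
\item The third track, the \emph{marker}, holds $1$ in digit $c+1$ and $0$ in the other digits.
\item The fourth track is chosen so that both walks step to clear vertices. This is possible by Lemma~\ref{lem:sparse}$(ii)$, as $\sigma>2m$.
\end{itemize}
The ports agree outside $(c-h,c+h]$, so the walks end at the same vertex. Together with the steps to the ports they form a wire of length at most $6h+2\le25Lr_k$.

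Now fix a vertex $w$ on level $i$. Suppose that it is visited by a walk from the port of a replica $a$, in any layer $c$. There are at most three possibilities for $c$. If the walk has not yet moved, then $c=i$. If $i>c$, then $c+1$ is the largest index at most $i$ at which $w$ has marker $1$. In the remaining case $c+1$ is the smallest index above $i$ at which $w$ has marker $1$. The layer $c$ determines $k$ and $h$.

If the walk has made $j<h$ steps, then $j=i-c$. In this case $w$ determines the $j$-class of $a$, and shows the first $j$ symbols of its tag in one of two tracks. If the walk has made at least $h$ steps, then $w$ determines the $h$-class of $a$ and shows its whole tag in one of two tracks. By \eqref{eq:tag} there are $O(1)$ possibilities for $a$. The supplier of the wire is either $a$ or one of the at most four suppliers of $a$. Finally, $w$ is the position of at most two replicas, which accounts for the steps to the ports and for the short arcs.
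\end{proof}

\subsection{The Schedule}

\begin{proof}[Proof of Theorem~\ref{thm:emu}]
For each replica of $R_0$, take a breadth first search tree, rooted at its position, in the union of the wires it supplies. In a \emph{round}, each replica may compute one state, and each tree forwards one state along each of its edges. A vertex of $H$ holds at most two replicas and lies in $O(1)$ trees. By Lemma~\ref{lem:sparse}$(iii)$, a round takes $O(1)$ steps of $G_p$.

By Lemmas~\ref{lem:delay} and~\ref{lem:wires} there is an integer $C_0$ such that the wires of any chain of $T$ arcs have total length at most $C_0(T+n)$. Let $\phi(a)$ be the maximum, over all chains $a=a_0,\dots,a_T$ with $T\ge0$, of the total wire length minus $C_0T$. Then $0\le\phi\le C_0n$. If $a'$ supplies $a$ by a wire of length $l$, then
\[
\phi(a')+l\le\phi(a)+C_0.
\]
Give each replica the initial state of its role. Let $a$ compute the state of its role at time $t$ in round $(C_0+1)t+\phi(a)$, and send it down its tree. The displayed inequality shows that the states of time $t-1$ have arrived from all its suppliers before that round. So $T$ steps of $\Gamma$, and hence of $G$, are emulated in $O(T+\log N)$ steps.
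\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:node}]
The wrapped butterfly embeds in the given host with bounded load, dilation and congestion, by the identity or by folding. Declare one of its edges open if all nodes and edges on its image path work. Each such event is independent of all but boundedly many of the others, and has probability $1-O(\varepsilon)$. By the theorem of Liggett, Schonmann and Stacey \cite{lss}, a field with these two properties dominates independent percolation with a parameter that tends to $1$ as $\varepsilon\to0$. For small $\varepsilon$ this parameter exceeds $p_c$, and Theorem~\ref{thm:emu} applies. A guest without wraparound maps onto the wrapped one with load $2$.
\end{proof}

\section{Open Questions}\label{sec:open}

Our emulation relies on the cyclic level structure of the host. For the butterfly without wraparound we obtained it only for small failure probabilities, and for the de Bruijn and shuffle-exchange graphs we proved only the routing result.
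\begin{itemize}
\item Does Theorem~\ref{thm:emu} hold for these three hosts, for every $p>p_c$?
\end{itemize}
A host node in our schedule may have to store on the order of $\log N$ guest states, and our constants are very large.
\begin{itemize}
\item Can constant slowdown be achieved with bounded memory per node?
\item How do the optimal slowdown and the routing complexity grow as $p$ decreases to $p_c$?
\end{itemize}

\end{document}
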